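# Sequences of Trees with a Renormalization Group Equation: Classification and Reduction to First Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dugan, Foissy and Yeats classified the sequences of trees that satisfy a $k$th order renormalization group equation for all Feynman rules, assuming that the order $k$ is attained at one loop. We remove this assumption. Either the Green functions have bounded degree in the logarithm of the scale, or the sequence belongs to an explicit list, which contains new families of every positive order. The first alternative occurs in infinite-dimensional families. Up to rescaling, the same list results from a single choice of Feynman rules whose infinitesimal character kills no generator and whose Green function has unbounded degree. For any Feynman rules that do not vanish on the one-vertex tree, we show that every higher order equation reduces to first order by rescaling the generators and differentiating in the scale. Without this last hypothesis the reduction fails at every order.

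## 1 Introduction

The renormalization group equation expresses the derivative of a Green function $G(x,L)$ in the logarithmic scale $L$ through a first order differential operator in the coupling $x$. Dugan, Foissy and Yeats [5], continuing [4], allowed operators of any order $k$. They studied these ***higher order renormalization group equations*** for sequences $(t_n)$ of linear combinations of trees that generate a Hopf subalgebra of the Connes–Kreimer Hopf algebra [3]. Their main result is the classification of ***strong $k$th order sequences*** [5, Theorems 20, 21 and 24]. For $k\geq2$ they find only scaled corollas.

That classification has three restrictions. The one-loop term of the operator must already have order $k$. The equation must hold for all Feynman rules. Finally, the passage from the equation to the structure constants of the sequence uses that the coefficient of $x^n$ in $G$ has degree $n$ in $L$, and this can fail. Sequences that satisfy an equation without meeting the first two conditions are called ***weak*** in [5] and are left unclassified.

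Our goal is to lift these restrictions. Theorem 9 shows that a sequence satisfies equations of bounded order for all Feynman rules if and only if it is on an explicit list or its Green functions have bounded degree in $L$. The list contains sequences of every order $k\geq2$ that are not corollas. It also contains first order sequences whose $\beta$-function starts at any prescribed loop order. Theorem 10 obtains the same list, up to rescaling, from one choice of Feynman rules.

For the remaining weak sequences we determine the form of the equation. Suppose that the Feynman rules do not vanish on the one-vertex tree and that $G$ is not a polynomial in $L$. Theorem 6 shows that the operator is a first order operator written in rescaled generators. If its order is $k\geq2$, it has no terms beyond $k$ loops.

Two constructions show that the exceptions in these statements are real. Proposition 15 gives an infinite-dimensional family of sequences of bounded degree in $L$. These satisfy the definition of a strong sequence in [5] and are missing from the lists there. Proposition 16 gives, for each $k$, Feynman rules vanishing on the one-vertex tree and an equation of order $k$ that no rescaling can lower.

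We use the description of sequences by pre-Lie algebras from [5]. The first order families are related to the graded pre-Lie products on the Witt algebra studied by Chapoton [2] and by Kong, Chen and Bai [7]. Our main tool, Proposition 7, is close in spirit to Millionshchikov's classification of thread modules [8] and to the work of Ovsienko and Roger on pseudodifferential symbols [9]. In those papers the Lie algebra is given in advance, whereas here it is unknown.

Section 2 fixes notation, and Section 3 relates the equation to the structure constants. Section 4 proves the reduction to first order and Section 5 the classification. The two constructions are in Section 6.

## 2 Background and set up

Throughout, $K$ is a field of characteristic zero. Numbered results of [5] refer to the arXiv version.

### 2.1 Sequences and arrays

Let $H_{CK}$ be the Connes–Kreimer Hopf algebra, with the root part of a cut on the right of the coproduct. As in [5], $\mathcal{S}eq$ is the set of sequences $(t_n)_{n\geq1}$ such that $t_1$ is the one-vertex tree, $t_n$ is a nonzero linear combination of trees with $n$ vertices, and $K[t_1,t_2,\ldots]$ is a Hopf subalgebra. Let $\lambda_{i,j}$ be the coefficient of $t_j\otimes t_i$ in $\Delta(t_{i+j})$, and put $c_{j,l}=\lambda_{j,l}-\lambda_{l,j}$.

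**Theorem 1** ([5, Theorem 12]). *The map $(t_n)\mapsto(\lambda_{i,j})_{i,j\geq1}$ is a bijection from $\mathcal{S}eq$ to the arrays that satisfy the pre-Lie relations*
$$PL(i,j,l):\qquad \lambda_{i,j}\lambda_{i+j,l}-\lambda_{i,l}\lambda_{i+l,j}=c_{j,l}\lambda_{i,j+l}\tag{1}$$
*and are non-degenerate, meaning that for each $n\geq2$ some $\lambda_{i,j}$ with $i+j=n$ is nonzero.*

In particular $\lambda_{1,1}\neq0$. The relations (1) say that $X_i\bullet X_j=\lambda_{i,j}X_{i+j}$ is a right pre-Lie product. The ***$j$th diagonal*** is the sequence $(\lambda_{i,j})_{i\geq1}$.

A ***rescaling*** replaces $t_n$ by $\omega_nt_n$, where $\omega_n\neq0$ and $\omega_1=1$. It preserves the Hopf subalgebra and multiplies $\lambda_{i,j}$ by $\omega_{i+j}/(\omega_i\omega_j)$.

### 2.2 Green functions

Feynman rules are the maps $\phi=\exp_*(L\sigma):H_{CK}\to K[L]$, where $\sigma$ is an infinitesimal character. The numbers $\sigma_n=\sigma(t_n)$ can be prescribed arbitrarily. The Green function is
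$$G(x,L)=1+\sum_{n\geq1}\phi(t_n)x^n=\sum_{r\geq0}g_r(x)\frac{L^r}{r!}.$$
We have $\partial_L\phi=\sigma*\phi$, and $\sigma$ vanishes on the unit and on products of two or more trees. Hence $g_0=1$ and
$$g_1=\sum_{j\geq1}\sigma_jx^j,\qquad g_{r+1}=Rg_r\quad(r\geq1),\qquad\text{where } Rx^i=\sum_{j\geq1}\sigma_j\lambda_{i,j}x^{i+j}.\tag{2}$$

Let $v_r$ be the $x$-adic valuation of $g_r$. It increases strictly as long as $g_r\neq0$. The coefficient of $x^r$ in $g_r$ is $\sigma_1^r\lambda_{1,1}\cdots\lambda_{r-1,1}$. So if $\sigma_1\neq0$ and $\lambda_{i,1}\neq0$ for all $i<q$, then $v_r=r$ for $r\leq q$.

## 3 Higher-order equations and diagonals

Put $\theta=x\partial_x$.

**Definition 2.** An ***equation of order at most $k$*** for $G$ is an identity
$$\partial_LG=\overline\beta G+\gamma_0(x),\qquad \overline\beta=\sum_{j\geq d}x^jp_j(\theta),\tag{3}$$
where $d\in\mathbb Z$ and the $p_j$ are polynomials of degree at most $k$. Its order is $\max_j\deg p_j$. It is ***homogeneous*** if $\gamma_0=0$.

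This is [5, Definition 9], except that we allow Laurent coefficients. Every operator we construct has $d\geq1$. The one-loop condition $\beta_1^{(k)}\neq0$ in the definition of a strong sequence [5, Definition 15] reads $\deg p_1=k$. Equation (3) holds for some $\gamma_0$ exactly when
$$\overline\beta g_r=g_{r+1}\qquad\text{for all }r\geq1.\tag{4}$$

**Definition 3.** A sequence is ***bounded*** if there is an $n$ such that, for all Feynman rules, $G$ is a polynomial in $L$ of degree at most $n$.

**Lemma 4.** *If $G$ has degree at most $n$ in $L$, then for each $k>n$ it satisfies a homogeneous equation of order $k$ with $d=1$ and $\deg p_1=k$.*

*Proof.* For each of the at most $n+1$ indices $r\geq0$ with $g_r\neq0$, compare the coefficients of $x^{v_r+j}$ in $\overline\beta g_r=g_{r+1}$. This prescribes $p_j(v_r)$ in terms of $p_1,\ldots,p_{j-1}$. The $v_r$ are distinct, so we can choose the $p_j$ successively by interpolation, each of degree exactly $k$. ∎

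**Lemma 5.** *Suppose that $\sigma_1\neq0$, that $G$ is not a polynomial in $L$, and that (3) holds. Then $p_j=0$ for $j\leq0$, and $p_1\neq0$. There is an $i_0\geq1$ such that every integer $i\geq i_0$ is one of the $v_r$. For any such $i_0$,*
$$p_j(i)=\sigma_j\lambda_{i,j}\qquad(i\geq i_0,\ j\geq1).$$
*In particular $\overline\beta$ is unique. If the first diagonal has no zero, we may take $i_0=1$.*

*Proof.* Let $x^dp_d(\theta)$ be the lowest nonzero term of $\overline\beta$. From $v_1=1$ and $v_2=2$ we get $d\leq1$. For large $r$ we have $p_d(v_r)\neq0$, so $v_{r+1}=v_r+d$. Therefore $d=1$, and $i_0$ exists.

The $g_r$ with $v_r\geq i_0$ form a topological basis of $x^{i_0}K[[x]]$. The operators $R$ and $\overline\beta$ are continuous and agree on this basis. Hence they agree on $x^i$ for $i\geq i_0$. ∎

For any array, let $J$ be the set of $j$ for which there is a polynomial $f_j$ with $\lambda_{i,j}=f_j(i)$ for all large $i$. For $j,l\in J$, relation (1) gives
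$$f_j(z)f_l(z+j)-f_l(z)f_j(z+l)=c_{j,l}f_{j+l}(z).\tag{5}$$
Here $j+l\in J$ if $c_{j,l}\neq0$, and otherwise the right side is read as $0$. Thus
$$\mathfrak h=\operatorname{span}\{x^jf_j(\theta):j\in J\}$$
is a graded Lie subalgebra of the associative algebra $\mathcal D=\bigoplus_{j\geq0}x^jK(\theta)$, in which $f(\theta)x=xf(\theta+1)$. Its components have dimension at most one.

## 4 Reduction to first order

The main result of this section concerns a single choice of Feynman rules, so it applies to weak sequences.

**Theorem 6.** *Fix a sequence in $\mathcal{S}eq$ and Feynman rules with $\sigma_1\neq0$. Suppose that $G$ is not a polynomial in $L$ and satisfies an equation (3) of order $k$.*

1. *There are a nonzero rational function $h$ and scalars $a_j,b_j$ such that*
$$\overline\beta=\sum_{j\geq1}\big(xh(\theta)\big)^j(a_j\theta+b_j).$$
2. *There are a rescaling, with Green function $\widetilde G$, and an $r\geq1$ such that $\partial_L^r\widetilde G$ satisfies a homogeneous equation of order at most one. If the first diagonal has no zero, then $\widetilde G$ itself satisfies an equation of order at most one.*
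3. *If $k\geq2$, then $p_j=0$ for all $j>k$.*

The proof rests on a description of the possible Lie algebras $\mathfrak h$. We write $(z)_j=z(z+1)\cdots(z+j-1)$. The degree of a rational function is the degree of its numerator minus that of its denominator.

**Proposition 7.** *Let $\mathfrak h=\bigoplus_{j\geq1}\mathfrak h_j$ be a graded Lie subalgebra of $\mathcal D$ with $\dim\mathfrak h_j\leq1$ and $\mathfrak h_1=KT\neq0$. Then one of the following holds.*

* **(I)** *Each $\mathfrak h_j$ is spanned by an element $T^j(a_j\theta+b_j)$, possibly zero.*
* **(II)** *There are $m\geq2$ and $a,\xi\in K$ such that $\mathfrak h_j=0$ for $1<j<m$ and, with $u=\theta-\xi$,*
$$\mathfrak h_j=K\,T^j\,\frac{au+j-1}{(u)_j}=K\,(Tu^{-1})^j(au+j-1)\qquad(j\geq m).$$

*Proof.* Write $\mathfrak h_j=KT^jy_j(\theta)$. We have
$$[T^jf,T^ng]=T^{j+n}\big(f(\theta+n)g(\theta)-f(\theta)g(\theta+j)\big).\tag{6}$$
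In particular $[T^jf,T]=T^{j+1}Df$, where $Df(z)=f(z+1)-f(z)$. If $\deg f=d$ and $\deg g=e$, the function on the right of (6) is
$$fg\cdot\big((nd-je)\theta^{-1}+O(\theta^{-2})\big).$$
So it has degree $d+e-1$ whenever $nd\neq je$.

*Step 1: if all $y_j$ are polynomials, then (I) holds.* Otherwise, after applying $D$ repeatedly, we find $A=T^jy_j$ with $\deg y_j=2$. Put $B_0=T$ and $B_{l+1}=[A,B_l]$. Since $2(1+lj)-jl\neq0$, induction shows that $B_l$ is $T^{1+lj}$ times a polynomial of degree $l$. Now $B_{j+1}$ and $(\operatorname{ad}T)^jB_j$ are nonzero elements of the same component, and their polynomials have degrees $j+1$ and $0$. This is impossible.

From now on assume that some $y_j$ is not a polynomial.

*Step 2: $\deg y_j\leq1-j$ whenever $y_j\neq0$.* Repeated application of $D$ kills polynomials and lowers a negative degree by exactly one each time. So there is an integer $e$ such that $y_n\neq0$ and $\deg y_n=e-n$ for all large $n$. Suppose that $d=\deg y_j>1-j$. Then $nd-j(e-n)\neq0$ for large $n$. By (6), $d+e-n-1=e-n-j$, a contradiction.

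*Step 3: the poles.* Let $m\geq2$ be least with $y_m\neq0$. Put $y=y_m$ and $Y_l=D^ly$. By Step 2, $y$ has negative degree, so $T^{m+l}Y_l$ spans $\mathfrak h_{m+l}$. Hence there are scalars $\kappa_l$ with
$$y(z+m+l)Y_l(z)-y(z)Y_l(z+m)=\kappa_lY_{l+m}(z).\tag{7}$$

Work over the algebraic closure of $K$, and let $p$ be the largest order of a pole of $y$. Choose a pole $\xi$ of order $p$ such that none of $\xi+1,\xi+2,\ldots$ is a pole of order $p$. Translate the variable so that $\xi=0$. Let $\gamma_s$ be the coefficient of $(z+s)^{-p}$ in the expansion of $y$ at $-s$. Then $\gamma_0\neq0$, and $\gamma_s=0$ for $s<0$ and for large $s$.

For $0\leq i\leq l$, the coefficient of $(z+i)^{-p}$ in $Y_l$ is
$$\sum_s(-1)^{l-i+s}\binom l{i-s}\gamma_s=(-1)^{l-i}\binom li M_l(-i),\qquad M_l(z)=\sum_{s\geq0}\gamma_s\frac{(z)_s}{(z+l+1)_s}.$$
Take this coefficient in (7) at a point $z=-i$, with $m\leq i\leq l$, at which $y(z)$ and $y(z+m+l)$ are regular. After removing a common factor we obtain
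$$(z+l+1)_m\,y(z+m+l)M_l(z)-(z)_m\,y(z)M_l(z+m)=(-1)^m(l+1)_m\,\kappa_lM_{l+m}(z).\tag{8}$$
Only boundedly many $i$ are excluded. The numerators and denominators in (8) have degrees bounded independently of $l$. So for large $l$, (8) is an identity of rational functions.

Fix any point $z_0$. For large $l$, the first term and the right side of (8) are regular at $z_0$. Moreover $M_l(z_0+m)$ is a rational function of $l$ with value $\gamma_0$ at infinity, so it is finite and nonzero for large $l$. Therefore $(z)_my(z)$ is regular at $z_0$.

Thus $(z)_my(z)$ is a polynomial. It has degree at most one by Step 2, and it does not vanish at $0$. Undoing the translation, $y$ is proportional to $(au+m-1)/(u)_m$. Its poles lie in $\xi+\mathbb Z$ and their sum lies in $K$, so $\xi\in K$, and then $a\in K$. Finally,
$$D\,\frac{au+j-1}{(u)_j}=(1-j)\,\frac{au+j}{(u)_{j+1}},$$
which gives (II). ∎

*Proof of Theorem 6.* By Lemma 5, each $x^jp_j(\theta)$ lies in the Lie algebra $\mathfrak h$ of Section 3, and $T=xf_1(\theta)\neq0$. Proposition 7 gives part 1, with $h=f_1$ in case (I) and $h(z)=f_1(z)/(z-\xi)$ in case (II).

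For part 2, choose $r\geq1$ such that $h$ has no zero or pole at an integer $n\geq r$. Choose a rescaling with $\omega_{n+1}h(n)=\omega_n$ for $n\geq r$. The operator $\Omega:x^n\mapsto\omega_nx^n$ satisfies $\Omega\,xh(\theta)=x\Omega$ on $x^rK[[x]]$. On that space, therefore,
$$\Omega\overline\beta=\Big(\sum_jx^j(a_j\theta+b_j)\Big)\Omega.$$
All $g_n$ with $n\geq r$ lie in that space. So $\partial_L^r\widetilde G=\Omega\,\partial_L^rG$ satisfies the required equation.

Suppose that the first diagonal has no zero. By Lemma 5, $f_1$ has no positive integer zero. In case (II), the polynomial $f_m$ is a nonzero multiple of
$$f_1(z)\cdots f_1(z+m-1)\,\frac{a(z-\xi)+m-1}{(z-\xi)_m}.$$
So $f_1$ vanishes at one of $\xi,\ldots,\xi+m-1$, and $\xi$ is not a positive integer. In both cases we can take $r=1$, which gives (4) for $\widetilde G$.

For part 3, put $e=\deg h$. By part 1, a nonzero $p_j$ has degree $ej$ or $ej+1$. If $k\geq2$, then $e\geq1$, and $p_j\neq0$ implies $j\leq k$. ∎

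**Example 1.** The Connes–Moscovici generators have $\lambda_{i,j}=\binom{i+j}{j+1}$ and are the main example of a weak second order sequence in [5]. The rescaled generators $t_n/n!$ have $\lambda_{i,j}=i/(j+1)$. They satisfy a first order equation for all Feynman rules.

**Remark 1.** The proof of Theorem 6 uses only (1), (2) and $\sigma_1\lambda_{1,1}\neq0$. It therefore applies also to sequences of decorated trees, with any number of primitives, whenever the coefficient of $x^2L^2$ in $G$ is nonzero.

## 5 Characterization of the sequences

### 5.1 The classification

**Definition 8.** A sequence is ***standard*** if its array has one of the following forms. The parameters are such that no denominator vanishes and $\lambda_{1,1}\neq0$.

* **Type $Z$.** For a polynomial $P$ with no positive integer zero,
$$\lambda_{i,j}=\epsilon_j\,\frac{P(i)P(i+1)\cdots P(i+j-1)}{P(1)P(2)\cdots P(j-1)}.$$
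Here $\epsilon_1=1$ and, for some $n\geq1$, we have $\epsilon_j=1$ for $j<n$, $\epsilon_n\neq0$, and $\epsilon_j=0$ for $j>n$.

* **Type $A_N$**, for $N\geq1$. Here $\lambda_{i,j}=c(1+a_ji)$, where either $a_j=a\,\delta_{j,N}$, or
$$a_j=\begin{cases}1/(\mu j+\nu)&\text{if }N\mid j,\\0&\text{otherwise.}\end{cases}$$

* **Type $W$.** Here $\lambda_{i,j}$ is one of
$$\frac{i}{\mu j+\nu},\qquad\frac{i+j}{\mu j+\nu j^2},\qquad\frac{i+2j}{\mu j+\nu j^3},\qquad\frac{i-2}{\mu+\nu\delta_{j,2}}.$$

**Theorem 9.** *For $s\in\mathcal{S}eq$ the following are equivalent.*

1. *There is a $k$ such that, for every choice of Feynman rules, $G$ satisfies an equation of order at most $k$.*
2. *The sequence $s$ is bounded or standard.*

*If $s$ is not bounded, the least such $k$ is the largest degree of a diagonal. It is $n\deg P$ for type $Z$ and at most one for the other types.*

**Theorem 10.** *Let $s\in\mathcal{S}eq$, and fix one choice of Feynman rules with $\sigma_j\neq0$ for all $j$. If $G$ is not a polynomial in $L$ and satisfies an equation of any order, then $s$ is a rescaling of a standard sequence.*

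The strong sequences listed in [5] are those of types $A_1$ and $W$, and those of type $Z$ with $n=1$ or $P$ constant. The additional families are type $Z$ with $n\geq2$ and $\deg P\geq1$, and type $A_N$ with $N\geq2$ and $a_N\neq0$. The members of the latter with $c=1$ and all $a_j\in\{0,-1\}$ appear as weak sequences in [5, Proposition 31].

**Example 2.** Take type $Z$ with $n=2$, $\epsilon_2=1$ and $P(i)=i+1$. For all Feynman rules, (3) holds with
$$\overline\beta=\sigma_1x(\theta+1)+\tfrac12\sigma_2x^2(\theta+1)(\theta+2).$$
The same $P$ with $n=k$ gives order $k$, and shows that part 3 of Theorem 6 is sharp.

**Remark 2.** For type $Z$ with all $\sigma_j=1$, the operator is unique by Lemma 5, and $\gamma_0=g_1-\overline\beta1\neq0$. So an unbounded sequence with homogeneous equations of bounded order for all Feynman rules has diagonals of degree at most one.

We first classify the arrays whose diagonals are polynomials of bounded degree. We then deal with the initial entries that Lemma 5 leaves undetermined.

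### 5.2 Arrays with polynomial diagonals

For $w,\alpha\in K$ put $\rho_j(z)=z+w+\alpha(j-1)$. These polynomials satisfy
$$\rho_j(z)\rho_l(z+j)-\rho_l(z)\rho_j(z+l)=(j-l)\rho_{j+l}(z).\tag{9}$$
The next lemma computes 1-cocycles of the positive Witt algebra with values in tensor densities. Such computations go back to Feigin and Fuchs [6], and the exceptional cases also underlie [5, Theorem 21]. We include a direct proof.

**Lemma 11.** *The space of solutions $(\eta_j)_{j\geq1}$ of*
$$(j-l)\eta_{j+l}=\rho_l(j)\eta_j-\rho_j(l)\eta_l\qquad(j,l\geq1)\tag{10}$$
*is spanned by $\eta_j=\rho_j(0)$, except in the following cases.*

| $(w,\alpha)$ | $(0,0)$ | $(1,1)$ | $(2,2)$ | $(-2,0)$ | $(-1,0)$ |
|---|---|---|---|---|---|
| basis | $1,\ j$ | $j,\ j^2$ | $j,\ j^3$ | $1,\ \delta_{j,2}$ | $1,\ \delta_{j,1}$ |

*Proof.* Substitution shows that these are solutions. The equations with $l=1$ determine a solution from $\eta_1$ and $\eta_2$. It remains to find when the space has dimension two, that is, when $\eta_1$ and $\eta_2$ can be chosen freely.

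If $w\neq0$, choose $\eta_1=0$ and $\eta_2=1$. Then $\eta_j=(w+2)_{j-2}/(j-2)!$ for $j\geq2$. The equation with $(j,l)=(3,2)$ gives $\alpha=(w+1)(w+2)/6$. The equation $(5,2)$ then becomes $w(w^2-1)(w^2-4)=0$. This gives the last four cases.

If $w=0$, choose $\eta_1=1$ and $\eta_2=0$. Then $\eta_3=-1-\alpha$ and $\eta_5=-3-13\alpha/3$, and the equation $(3,2)$ gives $\alpha\in\{0,1/3\}$. For $\alpha=1/3$ we get $\eta_5=-40/9$ and $\eta_7=-79/10$. These violate the equation $(5,2)$, which reads $3\eta_7=\frac{16}3\eta_5$. ∎

**Lemma 12.** *Suppose that every $j$ lies in $J$, that $f_1\neq0$, and that the $f_j$ have bounded degree. Suppose also that $\mathfrak h$ is in case (II) with $m=2$. Then $\deg f_1=1$, and one of the following holds.*

* **(a)** *Every $f_j$ with $j\geq2$ is a nonzero constant.*
* **(b)** *For some $w,\alpha$ and nonzero $\eta_j$, we have $f_j=\rho_j/\eta_j$ and $c_{j,l}=(j-l)\eta_{j+l}/(\eta_j\eta_l)$.*

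*Proof.* For $j\geq2$, the degree of $f_j$ is $j(\deg f_1-1)$ if $a=0$, and one more if $a\neq0$. These degrees are nonnegative and bounded, so $\deg f_1=1$. If $a=0$ we have (a).

If $a\neq0$, then $f_1$ and $f_2$ are proportional to $\rho_1$ and $\rho_2$ for suitable $w,\alpha$. Comparing (5) and (9) with $l=1$ shows inductively that $f_j$ is proportional to $\rho_j$. Comparing them for all $l$ gives $c_{j,l}$. ∎

**Proposition 13.** *The arrays of sequences in $\mathcal{S}eq$ whose diagonals are polynomials of bounded degree are exactly those of Definition 8.*

*Proof.* We first check (1) for the listed arrays. Type $Z$ is the rescaling of the array $\lambda_{i,j}=\epsilon_j$ by $\omega_j=P(1)\cdots P(j-1)$. For that array, (1) reads $(\epsilon_l-\epsilon_j)\epsilon_{j+l}=0$, which holds. For $\lambda_{i,j}=c(1+a_ji)$, relation (1) is equivalent to
$$(j-l)a_ja_l=(ja_l-la_j)a_{j+l},\tag{11}$$
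which holds for both choices of $(a_j)$. For $\lambda_{i,j}=\rho_j(i)/\eta_j$, relation (1) is equivalent to (10). This covers type $W$.

Non-degeneracy is clear for type $Z$, for type $A_N$ with $N\geq2$, and when $a_j=a\delta_{j,1}$. The other arrays have the form $\rho_j(i)/\eta_j$. If $\lambda_{n-1,1}=\lambda_{n-2,2}=0$ for some $n\geq3$, then $(w,\alpha)=(1-n,1)$. Lemma 11 then gives $\eta_n=0$, which is excluded.

Conversely, let $\lambda_{i,j}=f_j(i)$ for all $i,j$, with the $f_j$ of bounded degree. We apply Proposition 7.

*Case (I).* Each $f_j$ is $f_1(z)\cdots f_1(z+j-1)$ times a polynomial of degree at most one. If $f_1(q)=0$ for a positive integer $q$, then all entries with $i+j=q+1$ vanish. So $P=f_1$ has no positive integer zero. After undoing the rescaling by $\omega_j=P(1)\cdots P(j-1)$, we may assume that $f_1=1$ and $f_j=a_jz+b_j$. Relation (5) becomes
$$ja_lf_j-la_jf_l=c_{j,l}f_{j+l},\tag{12}$$
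and for $l=1$ this is
$$a_j=(a_j+b_j-1)f_{j+1}.\tag{13}$$

If all $a_j$ vanish, then $(b_j-1)b_{j+1}=0$. So either the original array has type $Z$, or all $f_j$ equal $1$.

Otherwise let $N\geq2$ be least with $a_N\neq0$. By (12), if $f_l$ is a nonzero constant, so is $f_{l+N}$. In particular $f_{1+rN}\neq0$ for all $r$. By (13), $f_j=0$ implies $f_{j+1}=0$. Hence no $f_j$ vanishes, and $a_j=0$ unless $N\mid j$.

If $a_j=0$, then (13) gives $b_j=1$. If $a_j\neq0$, then (13) shows that $f_{j+1}$ is constant, hence equal to $1$, and again $b_j=1$. So (11) holds, and in particular
$$(r-1)a_{rN}a_N=(ra_N-a_{rN})a_{(r+1)N}.$$
If $a_{2N}=0$, then $a_{rN}=0$ for all $r\geq2$. If $a_{2N}\neq0$, then all $a_{rN}$ are nonzero and $1/a_{rN}$ is an affine function of $r$.

Whenever no $f_j$ vanishes, the original $j$th diagonal has degree at least $j\deg P$. So $P$ is a constant $c$, and the original array has type $A_N$.

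*Case (II).* Suppose that $m>2$. Then $f_j=0$ for $1<j<m$, and (5) gives $c_{1,m-1}=0$. Hence $\lambda_{m-1,1}=\lambda_{1,m-1}=0$, and all entries with $i+j=m$ vanish. So $m=2$, and Lemma 12 applies.

In case (a), write $f_1=az+b$. Relation (5) for $j,l\geq2$ shows that the constants $f_j$ have a common value $c$. For $l=1$ it gives $b=c$. This is type $A_1$.

In case (b), $(\eta_j)$ satisfies (10). By Lemma 11 the array has type $A_1$ or $W$, since $(w,\alpha)=(-1,0)$ would give $\lambda_{1,1}=0$. ∎

### 5.3 From the equation to the array

Under the hypotheses of Theorem 10, Lemma 5 shows that every $j$ lies in $J$, with $f_j=p_j/\sigma_j$. Put $E_{i,j}=\lambda_{i,j}-f_j(i)$, so that $E_{i,j}=0$ for $i\geq i_0$.

**Lemma 14.** *Under the hypotheses of Theorem 10, either $E=0$, or every $f_j$ with $j\geq2$ is a nonzero constant.*

*Proof.* If the first diagonal has no zero, then $E=0$ by Lemma 5. Otherwise let $q\geq2$ be least with $\lambda_{q,1}=0$.

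The operator $R-\overline\beta$ sends $x^i$ to $\sum_j\sigma_jE_{i,j}x^{i+j}$ and kills every $g_r$ with $r\geq1$. Also $v_r=r$ for $r\leq q$. Taking the coefficient of $x^n$ in $(R-\overline\beta)g_r$ for $r=q,q-1,\ldots,1$ gives:

$(*)$ If $E_{i,n-i}=0$ for all $q<i<n$, then $E_{i,n-i}=0$ for all $1\leq i<n$.

In particular $E_{i,j}=0$ for $i+j\leq q+1$. So $f_1(q)=0$, and non-degeneracy gives $f_j(q+1-j)\neq0$ for some $2\leq j\leq q$. This rules out case (I), and in case (II) it gives $m\leq q$.

If $m>2$, then (5) gives $c_{1,m-1}=0$, although $\lambda_{1,m-1}=f_{m-1}(1)=0$ and $\lambda_{m-1,1}\neq0$. So $m=2$. It remains to prove that $E=0$ in case (b) of Lemma 12. There $w=-q$. Since $\rho_j(q+1-j)=(\alpha-1)(j-1)$, we have $\alpha\neq1$.

Put $\tau_j=\sigma_j/\eta_j$, so that $\overline\beta=\sum_j\tau_jx^j\rho_j(\theta)$. Let $C\neq0$ be the coefficient of $x^{q-1}$ in $g_{q-1}$. As $\rho_1(q)=0$, the series $g_{q+1}=\overline\beta^{\,2}g_{q-1}$ has no term $x^{q+1}$, and
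$$[x^{q+2}]g_{q+1}=C\tau_1\tau_2\big(\rho_1(q-1)\rho_2(q)+\rho_2(q-1)\rho_1(q+1)\big)=-C\tau_1\tau_2\neq0.$$
The only zero of $p_1$ is $q$, so $v_r=r+1$ for all $r>q$. We may therefore take $i_0=q+2$.

Thus $\varepsilon_{i,j}=\eta_jE_{i,j}$ is supported on the set where $i\leq q+1<i+j$, and all products $\varepsilon_{i,j}\varepsilon_{i+j,l}$ vanish. Multiply (1) by $\eta_j\eta_l$ and subtract (9). This gives the linear system
$$\varepsilon_{i,j}\rho_l(i+j)+\rho_j(i)\varepsilon_{i+j,l}-\varepsilon_{i,l}\rho_j(i+l)-\rho_l(i)\varepsilon_{i+l,j}=(j-l)\varepsilon_{i,j+l}.\tag{14}$$
Let $F_{i,j}$ equal $\rho_j(i)$ when $i\leq q+1<i+j$, and $0$ elsewhere. By (9), $F$ also solves (14).

For $i=q+1$, the system (14) is (10) with parameters $(1,\alpha)$. By Lemma 11 there is a $\kappa$ such that $\varepsilon'=\varepsilon-\kappa F$ vanishes for $i\geq q+1$. We now apply (14) to $\varepsilon'$.

* For $i=q$ and $l=1$ it reads $j\varepsilon'_{q,j}=(j-1)\varepsilon'_{q,j+1}$. So $\varepsilon'_{q,j}=\zeta(j-1)$ for some $\zeta$.
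* For $i=q-1$, $l=1$ and $j\geq2$ it gives $\varepsilon'_{q-1,j+1}=\varepsilon'_{q-1,j}+\zeta$. So $\varepsilon'_{q-1,j}=\zeta(j-2)$ for $j\geq2$.
* For $(i,j,l)=(q-1,3,2)$ it gives $\zeta(2+\alpha)=3\zeta$. So $\zeta=0$.

Hence $\varepsilon=\kappa F$ for $i\geq q$. Since $v_q=q$,
$$0=[x^{q+2}](R-\overline\beta)g_q=\kappa\,[x^{q+2}]g_{q+1}.$$
So $\kappa=0$, and $(*)$ gives $E=0$. ∎

*Proof of Theorem 10.* If $E=0$, apply Proposition 13. Otherwise $f_j=b_j$ is a nonzero constant for each $j\geq2$. By (5), $\lambda_{j,l}=\lambda_{l,j}$ for $j,l\geq2$. For large $n$, the relation $PL(j,l,n)$ then reads $\lambda_{j,l}b_{j+l}=b_jb_l$. After rescaling by $\omega_j=b_j$ for $j\geq2$, we have $\lambda_{j,l}=1$ for all $j,l\geq2$.

Let $i,j,l\geq2$. The relation $PL(1,j,l)$ shows that $\lambda_{1,j}$ is a constant $c$. The relation $PL(i,1,l)$ shows that $\lambda_{i,1}-c$ is additive in $i$, so $\lambda_{i,1}=ai+c$. Finally $PL(1,1,l)$ gives $\lambda_{1,1}=c(a+c)$, so $c\neq0$. Rescaling by $\omega_j=1/c$ for $j\geq2$ gives $\lambda_{i,j}=c+ai\,\delta_{j,1}$ for all $i,j\geq1$. This is type $A_1$. ∎

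*Proof of Theorem 9.* Bounded sequences satisfy condition 1 by Lemma 4. Standard sequences satisfy it by (2), with $\overline\beta=\sum_j\sigma_jx^jf_j(\theta)$.

Conversely, suppose that $s$ is not bounded and satisfies condition 1. Consider the matrix with rows
$$(g_r,\ \theta g_r,\ \ldots,\ \theta^kg_r,\ g_{r+1}),\qquad r\geq1.$$
By (4), its minors of size $k+2$ vanish for all Feynman rules. Their coefficients are polynomials in the $\sigma_j$. So they also vanish when the $\sigma_j$ are indeterminates, over the field $K'=K(\sigma_1,\sigma_2,\ldots)$.

For these generic rules every $g_r$ is nonzero, since $s$ is not bounded. The top left minor of size $k+1$ is nonzero, because its lowest coefficient is a nonzero multiple of the Vandermonde determinant of $v_1,\ldots,v_{k+1}$. Hence the last column is a combination of the others over $K'((x))$. This is an equation of order at most $k$ for the generic rules.

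We apply Lemma 14 over $K'$. The $f_j$ have degree at most $k$. They have coefficients in $K$, since they take values in $K$ at all large integers. The identity $(R-\overline\beta)g_1=0$ says that
$$\sum_{i+j=n}\sigma_i\sigma_jE_{i,j}=0\qquad\text{for all }n,$$
so $E_{i,j}=-E_{j,i}$. Thus $E_{i,j}=0$ as soon as either index is at least $i_0$.

For $l\geq i_0$, subtracting (5) from $PL(i,j,l)$ now leaves $E_{i,j}f_l(i+j)=0$. So $E=0$ in the second alternative of Lemma 14 as well. The diagonals are therefore polynomials of degree at most $k$, and $s$ is standard by Proposition 13. This also proves the statement about the least $k$. ∎

## 6 Comments on the exceptional cases

### 6.1 Bounded sequences

The first alternative in Theorem 9 cannot be omitted. Our construction starts from commutative graded algebras with one-dimensional components, of the kind studied by Arnold [1].

**Proposition 15.** *Let $\mu_{i,j}=\mu_{j,i}$ be arbitrary nonzero scalars indexed by the pairs of odd positive integers. There is a sequence in $\mathcal{S}eq$ with $\lambda_{2i+1,2j}=\mu_{i,j}$ for all odd $i,j$ whose Green functions all have degree at most $4$ in $L$.*

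*Proof.* Let $A$ be the commutative algebra with basis $e_0=1,e_1,e_2,\ldots$ in which $e_ie_j=\mu_{i,j}e_{i+j}$ for odd $i,j$, and all other products of basis elements of positive degree vanish. Any product of three elements of positive degree is zero, so $A$ is associative.

Let $a\mapsto\bar a$ be the automorphism $e_n\mapsto(-1)^ne_n$. Define a linear map $\pi$ by $\pi(e_n)=e_{n+1}$ for even $n$ and $\pi(e_n)=0$ for odd $n$. Let $A'$ be a second copy of the space $A$, and define a product on $V=A\oplus A'$ by
$$a\bullet b=(a\bar b)',\qquad a\bullet b'=a\,\pi(b),\qquad A'\bullet V=0\qquad(a,b\in A).$$
It is graded for the basis $X_{2n+1}=e_n$, $X_{2n+2}=e_n'$. We check the pre-Lie identity
$$(a\bullet y)\bullet z-(a\bullet z)\bullet y=a\bullet(y\bullet z-z\bullet y).$$
Both sides vanish if $a\in A'$, so let $a\in A$.

* If $y=b$ and $z=c$, the left side is zero. The right side is $a\,\pi(b\bar c-c\bar b)$, which is zero because $b\bar c-c\bar b$ is odd.
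* If $y=b$ and $z=c'$, both sides equal $-(a\bar b\,\pi(c))'$, because $\pi(c)$ is odd.
* If $y=b'$ and $z=c'$, both sides vanish because $A$ is commutative.

The array is non-degenerate. Indeed $e_n'=e_n\bullet e_0$ for all $n$, $e_n=e_0\bullet e_{n-1}'$ for odd $n$, and $\mu_{n-1,1}e_n=e_{n-1}\bullet e_0'$ for even $n\geq2$. So Theorem 1 provides a sequence, and it has the stated entries.

A nonzero chain of right multiplications by basis vectors has at most two steps inside $A$, followed by at most one step into $A'$. Hence $R^4=0$ and $g_5=0$. ∎

By Lemma 4, for every $k\geq5$ and all Feynman rules, these sequences satisfy a homogeneous equation of order $k$ with $\deg p_1=k$. They are therefore strong $k$th order sequences in the sense of [5, Definition 15]. They are not corollas, since $\lambda_{1,2}\neq0$. Thus [5, Theorem 24] has to be read as a statement about arrays with polynomial diagonals.

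Up to degree $n$, the number of parameters $\mu_{i,j}$ grows quadratically in $n$, while rescalings have $n-1$ parameters. So, even up to rescaling, the bounded sequences form algebraic families of unbounded dimension.

### 6.2 Feynman rules vanishing on the one-vertex tree

The hypothesis $\sigma_1\neq0$ in Theorem 6 cannot be omitted either.

**Proposition 16.** *For every $k\geq1$ there are a sequence in $\mathcal{S}eq$ and Feynman rules with $\sigma_1=0$ such that*
$$G=1+(1+x+x^2)\sum_{r\geq1}(r!)^{k-1}x^{2r}L^r.$$
*This Green function satisfies an equation of order $k$. For no rescaling does $\widetilde G$, or any of its derivatives in $L$, satisfy an equation of smaller order.*

*Proof.* Put $\lambda_{i,2}=(\lfloor i/2\rfloor+1)^k$. Put $\lambda_{i,j}=0$ if $j\geq4$ is even, and also if $j$ is odd and $i$ is even. Up to exchanging the last two indices, the only relations (1) that are not automatic are
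$$\lambda_{i,j}\lambda_{i+j,2}-\lambda_{i,2}\lambda_{i+2,j}=\lambda_{j,2}\lambda_{i,j+2}\qquad(i,j\text{ odd}).\tag{15}$$
Set $\lambda_{1,1}=1$ and $\lambda_{2r+1,3}=(r+1)^k-(r+2)^k$ for $r\geq0$. Use (15) with $j=1$ to define $\lambda_{i+2,1}$, and with $j\geq3$ to define $\lambda_{i,j+2}$. The resulting array satisfies (1). It is non-degenerate because $\lambda_{1,1}$ and all $\lambda_{i,2}$ are nonzero.

Take $\sigma_2=\sigma_3=\sigma_4=1$ and all other $\sigma_j=0$, and put $Q=1+x+x^2$. By (2), $g_r=(r!)^kx^{2r}Q$ for $r\geq1$. So (4) holds with
$$\overline\beta=Q\,x^2(\theta/2+1)^k\,Q^{-1}.$$

After a rescaling we have
$$\tilde g_r=(r!)^k\big(\omega_{2r}x^{2r}+\omega_{2r+1}x^{2r+1}+\omega_{2r+2}x^{2r+2}\big).$$
Suppose that an operator of order $l$ sends $\tilde g_r$ to $\tilde g_{r+1}$ for all large $r$. By Cramer's rule, applied to $l+1$ of these equations, its coefficients are rational functions of $x$. The determinant involved is nonzero by the Vandermonde argument in the proof of Theorem 9.

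Expand the operator at $x=0$ and at $x=\infty$. Its leading terms there must be $x^2p(\theta)$ and $x^2p^*(\theta)$, where $p$ and $p^*$ are nonzero polynomials of degree at most $l$. Comparing lowest and highest coefficients gives, for large $r$,
$$p(2r)\,\omega_{2r}=(r+1)^k\omega_{2r+2},\qquad p^*(2r)\,\omega_{2r}=r^k\omega_{2r+2}.$$
Hence $r^kp(2r)=(r+1)^kp^*(2r)$ as polynomials in $r$, and so $l\geq\deg p\geq k$. ∎

We have not listed the weak sequences that need Feynman rules with some $\sigma_j=0$. For those with $\sigma_1\neq0$ and unbounded degree in $L$, Theorem 6 describes the equation but does not enumerate the sequences.
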